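\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\succeq}{\succcurlyeq}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\tp}{top}
\newcommand{\relay}{\textnormal{\textsc{Relay}}\xspace}
\newcommand{\plumatching}{\textnormal{\textsc{PluralityMatching}}\xspace}
\newcommand{\pluveto}{\textnormal{\textsc{PluralityVeto}}\xspace}

\title{Achieving Optimal Metric Distortion by Lining Up the Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the metric distortion problem, in which voters rank candidates by distance in a hidden metric, and a rule that sees only the rankings must elect a candidate of small total distance to the voters. Gkatzelis, Halpern, and Shah proved that a deterministic polynomial-time rule can always come within the optimal factor of $3$, and within $2+\alpha$ if the voters are $\alpha$-decisive. Their proof and its later simplification by Kizilkaya and Kempe both find a perfect matching in an auxiliary graph and then convert it into a bound on the cost.

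We give a proof that needs no matching and no scores. The voters form a line, each calling up next a remaining voter whose favorite she likes least, and the favorite of the last voter wins. The analysis is a single inequality between neighbors, summed along the line. It gives a slightly stronger bound than $2+\alpha$, and we also recover the theorem for the original rule, \plumatching.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the metric distortion problem consists of a set $V$ of voters and a set $C$ of candidates, placed in a metric space. The cost of a candidate is the sum of its distances to the voters. A social choice rule is told how each voter orders the candidates from nearest to farthest, and nothing else. Its \emph{distortion} is the largest factor by which the cost of its winner can exceed the minimum cost. The model describes both spatial voting, where distance stands for disagreement, and the choice of a site for a public facility. The best distortion of a deterministic rule is known to be $3$, and this paper asks: \emph{How little does it take to prove this?}

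Anshelevich, Bhardwaj, and Postl~\cite{ABP} introduced the problem and placed the answer between $3$ and $5$. Munagala and Wang~\cite{MW} lowered the upper bound to $2+\sqrt5$. They, and also Kempe~\cite{Kempe}, showed that distortion $3$ would follow from the existence of certain perfect matchings. Gkatzelis, Halpern, and Shah~\cite{GHS} closed the gap. They attached to each candidate a bipartite \emph{domination graph} on two copies of $V$, and proved that a perfect matching in this graph guarantees distortion $3$. Their Ranking-Matching Lemma, established through a minimal counterexample, shows that some candidate has such a matching.

The simplest earlier proof that we know is due to Kizilkaya and Kempe~\cite{KK22}, and it is the closest to ours. Their rule, \pluveto, gives each candidate one point per first-place vote. The voters then take turns removing a point from the candidate they like least among those with points left, and the candidate who loses the final point wins. The analysis has three steps:
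\begin{enumerate}
\item[(i)] By counting, all scores end at zero, so each candidate receives exactly as many vetoes as first-place votes.
\item[(ii)] Pairing those vetoes with those votes defines a bijection of $V$. Since the winner was available at every turn, this bijection is a perfect matching in the winner's domination graph.
\item[(iii)] A perfect matching implies distortion $3$, by the calculation of~\cite{GHS}.
\end{enumerate}
Recent extensions of the result follow the same route~\cite{CCW,SS}.

\subsection{Our Results \& Techniques}

In \pluveto a voter appears twice, once as the owner of a point and once as the caster of a veto. The two roles are used up in unrelated orders, and the scores and the bijection are there to reconcile them. Our idea is to use a single order: \emph{the voter whose vote is struck out is the one who strikes next}. The first voter starts the process by giving up her own vote. The voters thus form a line, and the favorite of the last voter wins. We call this rule \relay.

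If $a$ is the winner and $b$ is any candidate, then neighbors $i$ and $i+1$ in the line satisfy
\[
d(i,a)\;\le\; d(i,\tp(i+1))\;\le\; d(i,b)+2\,d(i+1,b),
\]
and the last voter gets her favorite. Summing gives the factor $3$. This is the entire argument, and Theorem~\ref{thm:main} carries it out for every $\alpha$.

From \pluveto we keep the move of striking out the least-liked remaining first-place vote, and the observation that the winner was available throughout. The estimate by the triangle inequality is the one used in~\cite{GHS}. What is new, to our knowledge, is passing the turn along. It removes the scores, the counting in~(i), the bijection in~(ii), and the graph, and it reduces~(iii) to a sum over consecutive indices. The proof of~\cite{KK22} is already short, so the saving lies less in the number of lines than in the objects that no longer need to be built. The conclusion is also a little stronger: the bound improves by a term depending on the first voter, whom we may choose freely.

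Section~\ref{sec:model} fixes notation. Section~\ref{sec:det} proves the main theorem, and then derives the exact statement of~\cite{GHS} about \plumatching and a consequence for a random first voter. Sections~\ref{sec:related} and~\ref{sec:disc} cover further related work and limitations. The appendix obtains the general Ranking-Matching Lemma, which we do not otherwise need, from the same construction.

\section{Model}\label{sec:model}

We follow the notation of~\cite{GHS}. There are $n\ge1$ voters, forming the set $V$, and $m$ candidates, forming the set $C$. Each occupies a point of a metric space with distance $d$, and several may share a point. The \emph{social cost} of a candidate $c$ is $\SC(c)=\sum_{i\in V}d(i,c)$.

\paragraph{Preference Profiles.}
Voter $i$ reports a linear order $\succ_i$ on $C$, whose first element is her \emph{top choice} $\tp(i)$. We write $a\succeq_i c$ if $a\succ_i c$ or $a=c$. The metric is \emph{consistent} with these reports if $a\succeq_i c$ always implies $d(i,a)\le d(i,c)$.

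\paragraph{Social Choice Rules and Distortion.}
A deterministic rule maps each profile of rankings to a winner $a\in C$. Its distortion is the least $\rho$ such that $\SC(a)\le\rho\cdot\SC(b)$ for all profiles (with any number of voters), all consistent metrics, and all $b\in C$.

\paragraph{Decisive Voters.}
For $\alpha\in[0,1]$, a consistent metric is \emph{$\alpha$-decisive}~\cite{AP} if $d(i,\tp(i))\le\alpha\, d(i,c)$ for every voter $i$ and every $c\ne\tp(i)$. Distortion for $\alpha$-decisive metric spaces is defined by allowing only these metrics. The case $\alpha=1$ imposes no restriction.

\section{The Distortion of the \relay Rule}\label{sec:det}

\begin{definition}[Rule \relay]
Start a line with any one voter. While some voters are still waiting, the voter at the end of the line picks a waiting voter whose top choice she ranks lowest, and that voter joins the end of the line. Return the top choice of the last voter.
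\end{definition}

Free choices can be settled by smallest index, so the rule is deterministic. It makes $O(n^2)$ comparisons. For example, suppose that the rankings are
\[
1:\ a\succ b\succ c,\qquad 2:\ b\succ c\succ a,\qquad 3:\ c\succ b\succ a,\qquad 4:\ a\succ c\succ b.
\]
Voter $1$ starts and picks voter $3$, the supporter of $c$. Voter $3$ likes $a$ less than $b$, so she picks voter $4$. Voter $2$ comes last, and $b$ wins.

\begin{theorem}\label{thm:main}
For every $m$ and every $\alpha\in[0,1]$, the distortion of \relay for $\alpha$-decisive metric spaces is at most $2+\alpha$. In particular, it is at most $3$ for arbitrary metric spaces.
\end{theorem}

\begin{proof}
Fix any candidate $b$. For all voters $i$ and $j$,
\begin{equation}\label{eq:triangle}
d(i,\tp(j))\;\le\; d(i,b)+(1+\alpha)\,d(j,b).
\end{equation}
This is trivial if $\tp(j)=b$. Otherwise, follow the path $i,\,b,\,j,\,\tp(j)$, whose last leg has length at most $\alpha\,d(j,b)$.

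Number the voters $1,\dots,n$ along the line, so that the winner is $a=\tp(n)$. Voter $n$ was still waiting when voter $i<n$ picked $i+1$. Hence $a\succeq_i\tp(i+1)$, and~\eqref{eq:triangle} gives
\[
d(i,a)\;\le\; d(i,b)+(1+\alpha)\,d(i+1,b)\qquad\text{for all } i<n.
\]
Adding these inequalities to $d(n,a)\le d(n,b)$, we get
\begin{equation}\label{eq:main}
\SC(a)\;\le\;\SC(b)+(1+\alpha)\sum_{i=2}^{n}d(i,b)\;\le\;(2+\alpha)\,\SC(b).
\end{equation}
\end{proof}

That completes the proof of the optimal metric distortion conjecture. For completeness we recall, with the example of~\cite{ABP}, why $3$ cannot be improved.

\begin{corollary}\label{cor:three}
For every $m\ge2$, the least distortion of a deterministic rule is $3$, and \relay attains it in polynomial time.
\end{corollary}

\begin{proof}
Only the lower bound remains. Take two voters whose rankings begin with $a\succ b$ and $b\succ a$, respectively. By symmetry, assume that the given rule does not elect $b$. On the real line, put $a$ at $0$, the first voter at $1$, the second voter and $b$ at $2$, and all other candidates at $10$. Then $\SC(b)=1$, while every other candidate costs at least $3$.
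\end{proof}

\subsection{Connecting \relay to \plumatching}

Gkatzelis, Halpern, and Shah state their theorem for a particular rule. We now prove it in that form too.

\begin{definition}[Rule \plumatching~\cite{GHS}]
A \emph{perfect matching for} a candidate $a$ is a bijection $M:V\to V$ with $a\succeq_i\tp(M(i))$ for all $i\in V$. \plumatching may return any candidate that has a perfect matching.
\end{definition}

The difficulty in~\cite{GHS} is to show that there is anything to return. For this it suffices to close the line into a circle.

\begin{proposition}\label{prop:cycle}
The winner of \relay has a perfect matching that consists of a single cycle. Thus \plumatching is well defined, and \relay is one way of breaking its ties.
\end{proposition}

\begin{proof}
Number the voters along the line, and let $M(i)=i+1$ for $i<n$ and $M(n)=1$. We saw that $a\succeq_i\tp(i+1)$ for $i<n$. Also $a\succeq_n\tp(1)$, since $a=\tp(n)$.
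\end{proof}

\begin{theorem}[Gkatzelis, Halpern, and Shah~\cite{GHS}]\label{thm:pm}
Let $m\ge3$ and $\alpha\in[0,1]$. However its ties are broken, \plumatching has distortion exactly $2+\alpha$ for $\alpha$-decisive metric spaces.
\end{theorem}

\begin{proof}
A winner $a$ exists by Proposition~\ref{prop:cycle}. Let $M$ be a perfect matching for it. By~\eqref{eq:triangle}, $d(i,a)\le d(i,b)+(1+\alpha)\,d(M(i),b)$ for all $i$ and $b$. Summing over $i$ gives $\SC(a)\le(2+\alpha)\SC(b)$.

For tightness we use the instance from~\cite[Appendix~C]{GHS}. Place three candidates $a,b,c$ at pairwise distance $1+\alpha$. Let $z$ be a point at distance $\alpha$ from $a$ and at distance $1$ from $b$ and $c$. There are $k$ voters at $z$ with ranking $a\succ b\succ c$, another $k$ voters at $c$ with ranking $c\succ b\succ a$, and two voters at $b$ with rankings $b\succ a\succ c$ and $b\succ c\succ a$. Any further candidates share a point at distance $10$ from all of these points, and are ranked last. This metric is consistent and $\alpha$-decisive.

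The $k+1$ voters who rank $a$ below $b$ and $c$ could only be matched to the $k$ voters with top choice $a$, so $a$ has no perfect matching. The same holds for $c$. The further candidates have none either, as they are ranked below every top choice. Hence $b$ wins, and
\[
\frac{\SC(b)}{\SC(c)}=\frac{k(2+\alpha)}{k+2(1+\alpha)}\;\longrightarrow\;2+\alpha\qquad\text{as }k\to\infty.\qedhere
\]
\end{proof}

In view of Proposition~\ref{prop:cycle}, the bound of Theorem~\ref{thm:main} is therefore exact for all $m\ge3$ and all $\alpha$.

\subsection{Randomizing the First Voter}

The middle sum in~\eqref{eq:main} omits the first voter. We can turn this into a better guarantee in expectation.

\begin{corollary}\label{cor:random}
Start \relay at a uniformly random voter. For every $\alpha$-decisive metric and every candidate $b$, the winner $a$ always satisfies $\SC(a)\le(2+\alpha)\SC(b)$, and
\[
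\mathbb{E}[\SC(a)]\;\le\;\Bigl(2+\alpha-\frac{1+\alpha}{n}\Bigr)\SC(b).
\]
\end{corollary}

\begin{proof}
If voter $s$ starts, then~\eqref{eq:main} says that $\SC(a)\le(2+\alpha)\SC(b)-(1+\alpha)\,d(s,b)$. The average of $d(s,b)$ over $s\in V$ is $\SC(b)/n$.
\end{proof}

For $\alpha=1$ the factor is $3-2/n$, which is the guarantee of random dictatorship~\cite{AP}. Here it is achieved by a lottery in which every possible outcome is within a factor of $3$ of the optimum.

\section{Other Related Work}\label{sec:related}

Voting by successive vetoes goes back to Mueller~\cite{Mueller} and Moulin~\cite{Moulin}. Kizilkaya and Kempe~\cite{KK23} and Peters~\cite{Peters} identified the possible winners of \plumatching with a weighted form of Moulin's veto core, and related \pluveto to serial dictatorship under reversed preferences. Peters describes \pluveto with cloned candidates in place of scores, and deduces its distortion from the matching theorem of~\cite{GHS}. Charikar, Ramakrishnan, Wang, and Wu~\cite{CRWW} give another analysis of \pluveto, which counts the vetoes received by sets of candidates and rests on a characterization of worst-case metrics. Seddighin and Seddighin~\cite{SS} prove a weighted veto lemma by constructing a fractional matching. For $\alpha=1$ and $n\ge2$, it implies that some candidate satisfies the first inequality of~\eqref{eq:main} with the coefficient $2n/(n-1)$ in place of $2$.

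Passing the turn has precedents in other problems. In the ``you request my house, I get your turn'' mechanism of Abdulkadiro\u{g}lu and S\"onmez~\cite{AS}, a tenant whose house is requested moves to the front of the queue. When the voters are themselves the candidates, our line is the farthest-neighbor path, a classical heuristic for finding a long Hamiltonian circuit~\cite{FNW}. We are not aware of an earlier use of either device to bound the distortion of a voting rule.

\section{Discussion}\label{sec:disc}

The optimal deterministic bound follows from one greedy ordering of the voters and one inequality between neighbors in that ordering. We offer \relay chiefly as a proof. Like \pluveto, it is sequential and does not treat the voters symmetrically, so the simultaneous veto rule of~\cite{KK23} is preferable when anonymity matters. Corollary~\ref{cor:random} is also not meant to compete with the best randomized rules, whose expected distortion stays below $3$ by a constant~\cite{CRWW,Cai}.

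Proposition~\ref{prop:cycle} shows that a perfect matching can always be found among the cyclic permutations. It would be interesting to know which candidates have a matching of this special form, and whether the extra structure is useful for selecting committees.

\appendix
\section*{Appendix}

\section{\relay and the Ranking-Matching Lemma}

The Ranking-Matching Lemma of~\cite{GHS} allows arbitrary weights on voters and candidates. None of the results above uses it, and~\cite{KK22} already gives a short constructive proof. We include a derivation only to show that lining up reaches this generality as well.

\begin{lemma}[\cite{GHS}]
For every profile and all probability vectors $p$ on $V$ and $q$ on $C$, there are a candidate $a$ and a function $w:V\times C\to\mathbb{R}_{\ge0}$ with marginals $p$ and $q$ such that $w(i,c)>0$ only if $a\succeq_i c$. Such a candidate can be found in strongly polynomial time.
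\end{lemma}

\begin{proof}
Choose probability vectors $p_N\to p$ and $q_N\to q$ whose entries are multiples of $1/N$. For each $N$, make $N$ cards, each naming one voter and one candidate, so that voter $i$ appears on $Np_N(i)$ cards and candidate $c$ on $Nq_N(c)$ cards. Line them up as $(i_1,c_1),\dots,(i_N,c_N)$, starting anywhere and letting $i_k$ pick next a remaining card whose candidate she ranks lowest. The candidate $a_N$ on the last card then satisfies $a_N\succeq_{i_k}c_{k+1}$ for all $k<N$. Set
\[
w_N(i,c)=\frac1N\,\bigl|\{k<N:\ i_k=i \text{ and } c_{k+1}=c\}\bigr|.
\]
Then $w_N(i,c)>0$ only if $a_N\succeq_i c$, and the marginals of $w_N$ differ from $p_N$ and $q_N$ by at most $1/N$ in each coordinate. Since $C$ is finite and $[0,1]^{V\times C}$ is compact, along some subsequence $a_N$ is a fixed candidate $a$ and $w_N$ converges. The limit $w$ has the required properties.

To find $a$, test each candidate with one maximum flow computation, as in~\cite{GHS}. Join a source to each voter $i$ with capacity $p(i)$, join $i$ to each $c$ satisfying $a\succeq_i c$ with infinite capacity, and join each $c$ to a sink with capacity $q(c)$. The required functions $w$ correspond exactly to the flows of value $1$.
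\end{proof}

\end{document}
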